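# The weak order on Coxeter posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define posets on the root system of an arbitrary Coxeter group $W$ of finite rank. For the symmetric group, they are the integer posets. When $W$ has no parabolic subgroup of type $H_3$, we prove that the weak order on these posets is a complete meet-semilattice, and a lattice if $W$ is finite. When $W$ has such a subgroup, we prove that no notion of posets has this property.

---

Let $(W,S)$ be a Coxeter system of finite rank, with root system $\Phi=\Phi^+\sqcup\Phi^-$ normalized by $(\alpha,\alpha)=2$. The *weak order* on $W$ is the inclusion order of the inversion sets $\Phi^+\cap w\Phi^-$. It is a complete meet-semilattice, and a lattice exactly when $W$ is finite [Bj]. Identifying $w$ with the *positive system* $w\Phi^+$, it extends to all subsets of $\Phi$ by
$$R\preccurlyeq R'\iff R^+\supseteq R'^+\ \text{ and }\ R^-\subseteq R'^-,\qquad\text{where } R^\pm:=R\cap\Phi^\pm .$$

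In type $A_{n-1}$, sets of roots are binary relations on $[n]$. G. Chatel, V. Pilaud and V. Pons proved that the posets on $[n]$ form a lattice for this order [CPP, Thm. 1]. J. Gay and V. Pilaud extended this to finite crystallographic root systems, using antisymmetric sets closed under sums [GP]. They also observed that the statement breaks down for non-crystallographic systems, or when sums are replaced by convexity. This paper determines all Coxeter groups, finite or infinite, to which the theorem of [CPP] extends.

Call a set of roots *acyclic* if it lies in some positive system, and *cyclic* otherwise. For roots $\alpha,\beta,\zeta$, not necessarily distinct, we write
$$\alpha,\beta\vdash\zeta$$
when $\{\alpha,\beta,-\zeta\}$ is cyclic, with one exception: we exclude the case where $(\alpha,\beta)=0$ and $(\alpha,\zeta)=(\beta,\zeta)=\sqrt2$. A set $R\subseteq\Phi$ is *closed* if $\alpha,\beta\in R$ and $\alpha,\beta\vdash\zeta$ imply $\zeta\in R$. A *$W$-poset* is a closed set $R$ such that $R\cap-R=\varnothing$ and $R^-$ is finite.

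For the converse, we allow any reasonable definition of posets. A *poset family* is a $W$-invariant collection of acyclic subsets of $\Phi$ which contains the positive systems and is stable under intersection of two members.

**Theorem 1.** *The following are equivalent for a Coxeter system $(W,S)$ of finite rank.*

1. *$W$ has no parabolic subgroup of type $H_3$.*
2. *The weak order on $W$-posets is a complete meet-semilattice.*
3. *The weak order on some poset family is a meet-semilattice.*

*In this case, $w\mapsto w\Phi^+$ embeds the weak order on $W$ into the $W$-posets and preserves meets. The $W$-posets form a lattice if and only if $W$ is finite.*

The theorem applies to all affine Weyl groups, all Weyl groups of Kac–Moody algebras, all dihedral groups and all infinite triangle groups. Among irreducible finite groups, it excludes only $H_3$ and $H_4$. In types $A$, $D$, $E$, the $W$-posets are those of [CPP, GP], and in rank at least $3$ they are the only possible choice (Proposition 15). In the other finite crystallographic types our closure differs from that of [GP], whose theorem also follows from our construction of meets (Remark 11).

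As in [CPP, GP], we compute a meet by closing the positive roots and then deleting negative ones. The main difficulty is to find a substitute, in an arbitrary Coxeter group, for the property of sums of three roots used in [GP]. This is Proposition 8, which plays the role of the Jacobi identity.

A different extension of the weak order, to biclosed sets, is conjectured by M. Dyer to be a lattice [Dy]. This is known in affine type [BS] and in rank three [BDH+], and we do not address it here. Type $H_3$ is also the classical obstruction to thick spherical buildings [Ti], although our proofs do not use buildings.

# Part 1. The weak order on Coxeter posets

## 1. Cyclic sets of roots

### 1.1. The Tits cone

Let $V$ have basis $(\alpha_s)_{s\in S}$ and bilinear form $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$, so that $s_\alpha(v)=v-(v,\alpha)\alpha$. We view roots as functions on $V^*$. Let $C\subset V^*$ be the open fundamental chamber, $U=\bigcup_w w\overline C$ the Tits cone, and $U^\circ$ its interior. For $p\in U$, let $\Phi_p$ be the set of roots vanishing at $p$.

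We write $\alpha\sqsubseteq\beta$ when $\{\alpha,-\beta\}$ is cyclic, that is, when every positive system containing $\alpha$ contains $\beta$. This is the dominance order of [BH]. A *circuit* is an inclusion-minimal cyclic set.

We use the classification of finite and affine Coxeter groups, and the following facts. For (F1)–(F3), see [AB, Ch. 2], [BH] and [Kr].

* **(F1)** $U$ is a convex cone, and $w\Phi^+$ is the set of roots positive on $wC$. Only finitely many roots take strictly opposite signs at two given points of $U$.
* **(F2)** The sets $\Phi_p$ are the parabolic subsystems, and $\Phi_p$ is finite if and only if $p\in U^\circ$. Roots whose reflections generate a finite group vanish at a common point of $U^\circ$. Each positive system of $\Phi$ meets $\Phi_p$ in a positive system of $\Phi_p$. Each positive system of $\Phi_p$, together with the roots positive at $p$, forms a positive system of $\Phi$.
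* **(F3)** For $\alpha\neq\pm\beta$, we have $|(\alpha,\beta)|<2$ if and only if $\langle s_\alpha,s_\beta\rangle$ is finite, if and only if all four pairs $\{\pm\alpha,\pm\beta\}$ are acyclic. We then say that $\alpha$ and $\beta$ *cross*. For any two roots, $(\alpha,\beta)\ge2$ if and only if $\alpha\sqsubseteq\beta$ or $\beta\sqsubseteq\alpha$.
* **(F4)** (D. Krammer, see [Ca, Prop. 16].) A reflection subgroup of irreducible affine type and rank $3$ is contained in a parabolic subgroup of irreducible affine type.

Our first lemma is immediate from (F2).

**Lemma 2.** *If all roots of a cyclic set $X$ are nonnegative at $p\in U$, then $X\cap\Phi_p$ is cyclic. In particular, a circuit which is nonnegative at $p$ vanishes at $p$.*

The next one is a familiar property of the imaginary cone.

**Lemma 3.** *Every finite cyclic set has a nontrivial nonnegative combination $v$ with $(v,v)\le0$.*

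*Proof.* By Lemma 2, the convex cone $\{(x(p))_{x\in X}\mid p\in U\}$ misses the open positive orthant. By separation, some nontrivial nonnegative combination $v$ of $X$ is nonpositive on $U$. Hence every $W$-translate of $u:=-v$ has nonnegative coordinates.

Suppose that $(u,u)>0$, and let $\operatorname{ht}$ denote the sum of the coordinates. Let $u'=\sum c_s\alpha_s$ be a translate of $u$ with $\operatorname{ht}(u')\le\operatorname{ht}(u)$. Since $(u,u)=\sum c_s(u',\alpha_s)$, some $s$ satisfies $(u',\alpha_s)\ge(u,u)/\operatorname{ht}(u)$. Applying $s$ lowers the height by at least this fixed amount. Iterating gives a translate of negative height, a contradiction. ∎

### 1.2. Circuits of size three

A circuit of size $3$ is *tame* if its three inner products lie in $\{0,\pm1,\pm\sqrt2\}$. It is *flat* if they are $0,-\sqrt2,-\sqrt2$ in some order. The exception in the definition of $\vdash$ thus concerns flat circuits only.

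**Lemma 4.** *Let $\{x,y,z\}$ be a circuit of size $3$.*

1. *Any two of its roots cross.*
2. *If it is tame, then either it is flat or its three inner products lie in $\{-1,-\sqrt2\}$.*
3. *If it is tame, $(x,y)<0$ and $(x,z)<0$, then $s_x(y)\sqsubseteq-z$.*

*Proof.* (1) The pair $\{x,y\}$ is acyclic. Choose points $p,p'$ in open chambers, with $x,z$ positive at $p$ and $y,z$ positive at $p'$. Then $y(p)<0$ and $x(p')<0$, so $\{x,-y\}$ and $\{-x,y\}$ are acyclic. At the point $r\in[p,p']$ where $x$ vanishes, we have $z(r)>0$, hence $y(r)<0$ by Lemma 2. By the same lemma, $\{-x,-y\}$ is acyclic.

(2) If $(x,y)\ge1$, then any $v=ax+by+cz$ with $a,b,c\ge0$ satisfies
$$\tfrac12(v,v)\ \ge\ \Big(c-\tfrac{a+b}{\sqrt2}\Big)^2+\tfrac{a^2+b^2}{2},$$
which contradicts Lemma 3. So all three inner products are nonpositive. If $(x,y)=0$, the Gram matrix is positive definite unless $(x,z)=(y,z)=-\sqrt2$.

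(3) By (2), we have $(s_x(y),-z)=-(y,z)+(x,y)(x,z)\ge2$. So $s_x(y)$ and $-z$ are comparable for $\sqsubseteq$. Choose $p\in U^\circ$ where $x$ and $y$ vanish. If $z(p)=0$, both roots lie in the finite system $\Phi_p$, so they are equal. Otherwise Lemma 2 gives $z(p)<0$, and then shows that $\{-z,-s_x(y)\}$ is acyclic. This excludes $-z\sqsubseteq s_x(y)$. ∎

Call $p\in U$ *good* if $\Phi_p$ is finite, or is irreducible affine and contains two roots with inner product $-\sqrt2$. In the second case $\Phi_p$ has type $\widetilde B$, $\widetilde C$ or $\widetilde F$, so all its inner products lie in $\{0,\pm1,\pm\sqrt2,\pm2\}$.

**Lemma 5.** *A flat circuit $\{x,y,z\}$ vanishes at some good point. Moreover, if $x\sqsubseteq x'$ and $\{x',y,z\}$ is cyclic, then $(x',y)=(x,y)$ and $(x',z)=(x,z)$.*

*Proof.* If the circuit spans a plane, take a point of $U^\circ$ where two of its roots vanish. Otherwise it generates a reflection subgroup of type $\widetilde B_2$, and we apply (F4).

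Let $p$ be such a good point. Lemma 2 applied to $\{x,-x'\}$ gives $x'(p)\ge0$. Applied to $\{x',y,z\}$, it gives $x'(p)\le0$. So $x'\in\Phi_p$. The form is positive semidefinite on the span of $\Phi_p$, and $(x,x')\ge2$. Hence $x-x'$ is orthogonal to $\Phi_p$. ∎

## 2. Coxeter posets

### 2.1. Closed sets

The relation $\alpha,\beta\vdash\zeta$ is symmetric in $\alpha$ and $\beta$. We constantly use three instances of it. By (F3), none of them falls under the exception.

* **(R1)** If $(\alpha,\beta)<0$, then $\alpha,\beta\vdash s_\alpha(\beta)$.
* **(R2)** If $\beta\sqsubseteq\zeta$, then $\alpha,\beta\vdash\zeta$ for every $\alpha$.
* **(R3)** If $\{\alpha,\beta\}$ is cyclic, then $\alpha,\beta\vdash\zeta$ for every $\zeta$.

Positive systems are closed, and so are intersections of closed sets. We denote by $X^{\mathsf{cl}}$ the smallest closed set containing $X$. By (R3), every closed set other than $\Phi$ is antisymmetric.

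**Example 6.** In types $A$, $D$, $E$, we have $\alpha,\beta\vdash\zeta$ if and only if $\zeta\in\{\alpha,\beta,\alpha+\beta\}$ or $\alpha=-\beta$. The $W$-posets are then the antisymmetric sets closed under sums. In type $A_{n-1}$, these are the posets on $[n]$.

We first check that every $W$-poset has a linear extension.

**Proposition 7.** *Every $W$-poset is acyclic. Hence the $W$-posets form a poset family.*

*Proof.* The collection of $W$-posets is $W$-invariant and stable under intersection. Recall that every non-simple positive root $\beta$ admits $s\in S$ such that $(\beta,\alpha_s)>0$ and $s\beta$ is a positive root of smaller depth [BB, §4.6].

Let $R$ be a $W$-poset with $R^-\ne\varnothing$. Choose $-\beta\in R^-$ with $\beta$ of minimal depth. We argue by induction on $|R^-|$, and then on this depth.

If $\beta=\alpha_s$ is simple, then $\alpha_s\notin R$, so $sR$ has fewer negative roots than $R$. Otherwise, take $s$ as above. If $\alpha_s\in R$, then (R1) gives $-s\beta\in R$, contradicting minimality. So $\alpha_s\notin R$. Therefore $sR$ has no more negative roots than $R$, and it contains $-s\beta$. In both cases $sR$ is acyclic by induction, and so is $R$. ∎

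### 2.2. Normalizers

The *normalizer* of an arbitrary subset $Z\subseteq\Phi$ is
$$\operatorname{Nor}(Z):=\{\alpha\in Z\mid \text{for all }\gamma\in Z\text{ and }\zeta\in\Phi,\ \ \alpha,\gamma\vdash\zeta\implies\zeta\in Z\}.$$
The following statement is the heart of the paper. Its proof relies on two claims, proved in Appendix A.

**Proposition 8.** *If $W$ has no parabolic subgroup of type $H_3$, then $\operatorname{Nor}(Z)$ is closed for every $Z\subseteq\Phi$.*

*Proof.* We may assume that $Z\ne\Phi$ and $\operatorname{Nor}(Z)\ne\varnothing$. By (R2), $Z$ is an upper set for $\sqsubseteq$. By (R3), the pair $\{\alpha,\gamma\}$ is acyclic whenever $\alpha\in\operatorname{Nor}(Z)$ and $\gamma\in Z$.

**Step 1: $\operatorname{Nor}(Z)$ is an upper set for $\sqsubseteq$.** Let $\alpha\in\operatorname{Nor}(Z)$ and $\alpha\sqsubseteq\varepsilon$, so that $\varepsilon\in Z$. Let $\gamma\in Z$ and $\varepsilon,\gamma\vdash\zeta$. Then $\{\alpha,\gamma,-\zeta\}$ is cyclic. If $\zeta\notin Z$, this triple must fall under the exception, so $(\alpha,\gamma)=0$ and $(\alpha,\zeta)=(\gamma,\zeta)=\sqrt2$. Lemma 5 then gives $(\varepsilon,\gamma)=0$ and $(\varepsilon,\zeta)=\sqrt2$, contradicting $\varepsilon,\gamma\vdash\zeta$.

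**Step 2: the shape of a counterexample.** Call $(\alpha,\beta,\varepsilon,\gamma,\zeta)$ *bad* if
$$\alpha,\beta\in\operatorname{Nor}(Z),\qquad\gamma\in Z,\qquad\zeta\notin Z,\qquad\alpha,\beta\vdash\varepsilon,\qquad\varepsilon,\gamma\vdash\zeta .$$
The conditions on $\alpha,\beta$ force $\varepsilon\in Z$, so it suffices to show that no quintuple is bad. Given a bad one, set $\eta:=-\zeta$ and $X:=\{\alpha,\beta,\gamma,\eta\}$. We prove three properties.

(a) *No pair in $X$ is cyclic.* For pairs containing $\eta$, this holds because $Z$ is an upper set. The other pairs were treated above.

(b) *Every cyclic triple in $X$ is flat, and if it spans a plane, this plane contains exactly eight roots.*

Suppose first that $\{\alpha,\beta,\gamma\}$ is cyclic. Then $\alpha,\gamma\vdash-\beta$ or $\beta,\gamma\vdash-\alpha$, since the two exceptions require respectively $(\alpha,\gamma)=0$ and $(\alpha,\gamma)=-\sqrt2$. So $Z$ contains the opposite of a root of $\operatorname{Nor}(Z)$, which is impossible.

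Any other cyclic triple has the form $\{x,y,\eta\}$ with $x\in\operatorname{Nor}(Z)$ and $y\in Z$. As $\zeta\notin Z$, it is flat with $(x,y)=0$. If it spans a plane, then $\zeta=(x+y)/\sqrt2$, and the roots of this plane form a system $I_2(4k)$. If $k\ge2$, there is a root $\zeta'$ strictly between $\zeta$ and $y$. Then $x,y\vdash\zeta'$ and $x,\zeta'\vdash\zeta$, so that $\zeta\in Z$. Hence $k=1$.

(c) *The sets $\{\alpha,\beta,-\varepsilon\}$ and $\{\varepsilon,\gamma,\eta\}$ are circuits of size $3$.*

Both are cyclic, so by (a) we only need to examine the pairs involving $\pm\varepsilon$. If $\{\alpha,-\varepsilon\}$ or $\{\beta,-\varepsilon\}$ were cyclic, Step 1 would give $\varepsilon\in\operatorname{Nor}(Z)$, hence $\zeta\in Z$. If $\{\varepsilon,\gamma\}$ were cyclic, then $\{\alpha,\beta,\gamma\}$ would be cyclic, which we just excluded. If $\{\varepsilon,\eta\}$ were cyclic, then $\{\alpha,\beta,\eta\}$ would be cyclic, hence flat with $(\alpha,\beta)=0$. Since $\eta\sqsubseteq-\varepsilon$, Lemma 5 would give $(\alpha,\varepsilon)=(\beta,\varepsilon)=\sqrt2$, contradicting $\alpha,\beta\vdash\varepsilon$.

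The hypothesis on $H_3$ enters only through the following claim.

**Claim 1.** *Let $\alpha,\beta,\gamma,\eta,\varepsilon$ be roots satisfying* (a), (b) *and* (c)*. Then both circuits in* (c) *are tame. If moreover the family $(\alpha,\beta,\gamma,\eta)$ is linearly dependent, then the five roots lie in a finite or irreducible affine parabolic subsystem whose inner products all belong to $\{0,\pm1,\pm\sqrt2,\pm2\}$.*

**Step 3: reduction to reflections.** Since both circuits are tame, Lemma 4(2) and the definition of $\vdash$ show that $(\alpha,\beta)$ and $(\varepsilon,\gamma)$ lie in $\{-1,-\sqrt2\}$.

At most one of $(\alpha,\varepsilon)$ and $(\beta,\varepsilon)$ vanishes, so we may assume that $(\alpha,\varepsilon)\in\{1,\sqrt2\}$. Lemma 4(3), with $(x,y,z)=(\alpha,-\varepsilon,\beta)$, gives $\beta\sqsubseteq\beta':=s_\alpha(\varepsilon)$. By Step 1, $\beta'\in\operatorname{Nor}(Z)$. Note that $\varepsilon=s_\alpha(\beta')$ and $(\alpha,\beta')\in\{-1,-\sqrt2\}$.

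Similarly, one of $(\varepsilon,\eta)$ and $(\gamma,\eta)$ is negative. Lemma 4(3) then gives $\zeta'\in\{s_\varepsilon(\gamma),s_\gamma(\varepsilon)\}$ with $\zeta'\sqsubseteq\zeta$, so that $\zeta'\notin Z$.

By (R1), the quintuple $(\alpha,\beta',\varepsilon,\gamma,\zeta')$ is again bad. Its roots lie in the span of $\alpha,\beta',\gamma$. So Step 2 and the second part of Claim 1 apply to it. After renaming its first two roots, this contradicts our second claim.

**Claim 2.** *Let $\alpha,\beta\in\operatorname{Nor}(Z)$ and $\gamma\in Z$ lie in a parabolic subsystem as in Claim 1. Suppose that $(\alpha,\beta)=-c$, $\varepsilon=\alpha+c\beta$ and $(\varepsilon,\gamma)=-d$, with $c,d\in\{1,\sqrt2\}$. Then $\gamma+d\varepsilon$ and $\varepsilon+d\gamma$ belong to $Z$.* ∎

### 2.3. Meets

We can now prove (1) ⇒ (2) in Theorem 1.

**Proposition 9.** *Assume that $W$ has no parabolic subgroup of type $H_3$. Let $(R_i)_{i\in I}$ be a nonempty family of $W$-posets, and set $P:=(\bigcup_iR_i^+)^{\mathsf{cl}}$. Then the family has a meet, namely*
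$$\bigwedge_iR_i=P\ \cup\ \Big\{\gamma\in\Phi^-\ \Big|\ \big((P\cup\{\gamma\})^{\mathsf{cl}}\big)^-\subseteq\bigcap_iR_i\Big\}.$$

*Proof.* Since $\Phi^+$ is closed, $P\subseteq\Phi^+$. Let $T$ be any lower bound of the family, for example $\Phi^+$. Then $P\subseteq T$, and $T^-\subseteq R_i$ for all $i$.

We first show that $P\subseteq\operatorname{Nor}(P\cup T^-)$. By Proposition 8, it suffices to consider a generator $\alpha\in R_i^+$. Let $\gamma\in P\cup T^-$ and $\alpha,\gamma\vdash\zeta$. If $\gamma\in P$, then $\zeta\in P$. If $\gamma\in T^-$, then $\alpha$ and $\gamma$ both lie in the closed set $R_i\cap T$. Hence $\zeta\in R_i\cap T\subseteq P\cup T^-$.

Let now $N$ be the closure of the union of the sets $T^-$ over all lower bounds $T$, and let $M:=P\cup N$. Since $N\subseteq\bigcap_iR_i$, we have $M^+=P$ and $M^-\subseteq\bigcap_iR_i^-$.

Each $\gamma\in T^-$ belongs to $\operatorname{Nor}(M)$. Indeed, if $\gamma,\nu\vdash\zeta$ with $\nu\in N$, then $\zeta\in N$. If instead $\nu\in P$, then $\zeta\in P\cup T^-$ by the previous step. Proposition 8 thus gives $N\subseteq\operatorname{Nor}(M)$. As $P$ is closed, it follows that $M$ is closed.

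Moreover $M\neq\Phi$. Otherwise every $R_i$ would contain $\Phi^-$, so that $P$ would be empty. Thus $M$ is a $W$-poset. By construction $T\preccurlyeq M\preccurlyeq R_i$ for all $i$ and all lower bounds $T$, so $M$ is the meet.

It remains to check the formula. If $\gamma\in M^-$, then $(P\cup\{\gamma\})^{\mathsf{cl}}\subseteq M$, so $\gamma$ satisfies the stated condition. Conversely, suppose that $\gamma$ satisfies it. Then $(P\cup\{\gamma\})^{\mathsf{cl}}\neq\Phi$, since otherwise all $R_i$ would equal $\Phi^-$ and contain this closure. It is therefore a lower bound, and $\gamma\in M$. ∎

Proposition 7 gives (2) ⇒ (3).

# Part 2. The weak order on other families of posets

## 3. Elements and Weyl posets

We start with the last two assertions of Theorem 1.

**Proposition 10.** *Assume that $W$ has no parabolic subgroup of type $H_3$. If $x$ is the meet of a nonempty family $(w_i)$ in $W$, then $\bigwedge_iw_i\Phi^+=x\Phi^+$. If $W$ is finite, the $W$-posets form a lattice and the positive systems form a sublattice. If $W$ is infinite, no poset family is a lattice.*

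*Proof.* Let $M:=\bigwedge_iw_i\Phi^+$, so that $x\Phi^+\preccurlyeq M$. We show that $x\alpha_s\in M$ for every $s\in S$. If $x\alpha_s$ is negative, this follows from $x\Phi^+\preccurlyeq M$. If it is positive, then it is not an inversion of every $w_i$, since $xs$ is not a lower bound of the $w_i$. So it lies in some $(w_i\Phi^+)^+\subseteq M$.

By (R1) and induction on depth, the closed set $M$ contains $x\Phi^+$. Antisymmetry gives $M=x\Phi^+$.

If $W$ is finite, the map $R\mapsto-R$ preserves $W$-posets and positive systems, and reverses the weak order. This provides the joins.

If $W$ is infinite, some $u,v\in W$ have no common upper bound. An upper bound of $u\Phi^+$ and $v\Phi^+$ in a poset family would lie in some $w\Phi^+$, and $w$ would be above both $u$ and $v$. ∎

**Remark 11.** The proof of Proposition 9 also recovers the theorem of [GP]. For a finite crystallographic root system, with its usual root lengths, redefine $\alpha,\beta\vdash\zeta$ to mean that $\alpha+\beta\in\{\zeta,0\}$. We only have to check Proposition 8.

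Let $Z\neq\Phi$, let $\alpha,\beta\in\operatorname{Nor}(Z)$ have sum $\varepsilon\in\Phi$, and let $\gamma\in Z$. Then $\gamma\ne-\alpha,-\beta$. Also $\gamma\neq-\varepsilon$, since otherwise $-\beta=\alpha+\gamma\in Z$. If $\varepsilon+\gamma$ is a root, then one of $\alpha+\gamma$ and $\beta+\gamma$ is a root by [GP, §2.2], so $\varepsilon+\gamma\in Z$.

## 4. Arbitrary poset families

### 4.1. Two necessary conditions

Let $W$ be finite, and let $\mathcal F$ be a poset family on which the weak order is a meet-semilattice. By $W$-invariance, it remains one when $\Phi^+$ is replaced by any other positive system.

For an acyclic set $Y$, let $h(Y)$ be the smallest member of $\mathcal F$ containing $Y$. The positive systems containing $Y$ intersect in $\Phi\cap\operatorname{cone}(Y)$, so that $h(Y)\subseteq\operatorname{cone}(Y)$.

**Lemma 12.** *If $Y$ is acyclic and $\gamma\in Y$ spans an extreme ray of $\operatorname{cone}(Y)$, then*
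$$h(Y)=\{\gamma\}\cup h\Big(\bigcup_{y\in Y}h(y,\gamma)\smallsetminus\{\gamma\}\Big).$$

*Proof.* Choose the positive system so that $\gamma$ is the only negative root in $\operatorname{cone}(Y)$. Let $T$ be the second set on the right-hand side, so that $T\subseteq h(Y)^+$. Both $T$ and $h(Y)$ are lower bounds of the sets $h(y,\gamma)$ for $y\in Y$. The meet $M$ of these sets therefore satisfies $M^-=\{\gamma\}$ and $Y\smallsetminus\{\gamma\}\subseteq M^+\subseteq T$. Hence $h(Y)\subseteq M\subseteq T\cup\{\gamma\}$. ∎

**Lemma 13.** *If $\{x_1,x_2,y_1,y_2\}$ is a circuit of size $4$, then $h(x_i,y_j)\neq\{x_i,y_j\}$ for some $i,j$.*

*Proof.* Suppose not. Any three of these roots are linearly independent, so Lemma 12 shows that $\mathcal F$ contains
$$R_i:=\{x_i\}\cup h(y_1,y_2)\qquad\text{and}\qquad T_j:=\{y_j\}\cup h(x_1,x_2).$$
The unique linear relation among the four roots has positive coefficients. So we can choose the positive system to contain $x_1,x_2,-y_1,-y_2$. Then $T_1$ and $T_2$ are lower bounds of $R_1$ and $R_2$. The meet of $R_1$ and $R_2$ thus contains the whole circuit, contradicting acyclicity. ∎

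### 4.2. Type $H_3$

We now prove (3) ⇒ (1), which completes the proof of Theorem 1.

**Proposition 14.** *If $W$ has a parabolic subgroup of type $H_3$, then no poset family is a meet-semilattice.*

*Proof.* Suppose that $\mathcal F$ is one, and let $W_J$ be a standard parabolic subgroup of type $H_3$. The members of $\mathcal F$ containing $\Phi^+\smallsetminus\Phi_J$ form a lower ideal of $\mathcal F$. Each of them lies in $w\Phi^+$ for some $w\in W_J$. Their traces on $\Phi_J$ therefore form a poset family for $W_J$, which is isomorphic to this ideal. So we may assume that $W=H_3$.

Let $\tau$ be the golden ratio. After rescaling, the roots are the cyclic permutations of $(\pm2,0,0)$ and $(\pm\tau,\pm1,\pm\tau^{-1})$. Consider
$$\alpha=(0,0,2),\qquad\beta=(\tau,-1,-\tau^{-1}),\qquad\gamma=(-1,-\tau^{-1},-\tau),\qquad\eta=(0,2,0).$$
They form a circuit, with relation $\tau\alpha+\beta+\tau\gamma+\eta=0$. We need the following angles.

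| pair | $\alpha,\beta$ | $\gamma,\eta$ | $\alpha,\eta$ | $\beta,\gamma$ | $\beta,\eta$ |
|---|---|---|---|---|---|
| angle | $3\pi/5$ | $3\pi/5$ | $\pi/2$ | $\pi/2$ | $2\pi/3$ |

In $H_3$, no root lies strictly between two orthogonal roots. Lemma 13, applied to the partition $\{\alpha,\gamma\}\sqcup\{\beta,\eta\}$, thus shows that $h(x,y)\neq\{x,y\}$ for some pair at angle $3\pi/5$.

The group $W$ is transitive on ordered pairs at this angle. Indeed, all subsystems $I_2(5)$ are conjugate, and $-1\in W$ together with the reflections of such a subsystem generates all symmetries of its decagon. Hence, for every pair at angle $3\pi/5$, the set $h(x,y)$ contains both intermediate roots $x+\tau^{-1}y$ and $\tau^{-1}x+y$.

In particular, $h(\alpha,\beta,\eta)$ contains $\varepsilon:=\alpha+\tau^{-1}\beta=(1,-\tau^{-1},\tau)$. This root is at angle $3\pi/5$ from $\eta$. So $h(\alpha,\beta,\eta)$ also contains
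$$\zeta:=\eta+\tau^{-1}\varepsilon=\tau^{-1}\alpha+(\tau^{-2}-1)\beta+(\beta+\eta).$$

On the other hand, $h(\alpha,\eta)=\{\alpha,\eta\}$ and $h(\beta,\eta)\subseteq\{\beta,\beta+\eta,\eta\}$. Lemma 12, with extreme root $\eta$, gives $\zeta\in\operatorname{cone}(\alpha,\beta,\beta+\eta)$. This is false, because these three vectors form a basis and $\tau^{-2}<1$. ∎

### 4.3. Simply-laced types

The same two lemmas show that transitivity in [CPP] is forced by the lattice property.

**Proposition 15.** *If $W$ is finite, irreducible and simply-laced of rank at least $3$, then the $W$-posets form the only poset family which is a lattice.*

*Proof.* Let $\mathcal F$ be such a family. In a subsystem $A_3$, apply Lemma 13 to $\{e_1-e_2,\,e_3-e_4\}\sqcup\{e_2-e_3,\,e_4-e_1\}$. We obtain a pair at angle $2\pi/3$ with $x+y\in h(x,y)$. All such pairs are conjugate, so every member of $\mathcal F$ is a $W$-poset.

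Conversely, we show that every $W$-poset $Y$ lies in $\mathcal F$ by induction on $|Y|$, the empty set being an intersection of positive systems. Choose $\gamma\in Y$ on an extreme ray of $\operatorname{cone}(Y)$. Then $Y\smallsetminus\{\gamma\}$ is a $W$-poset, so it lies in $\mathcal F$. Moreover $h(y,\gamma)\subseteq Y$ for all $y\in Y$. Lemma 12 gives $h(Y)=Y$. ∎

# Appendix A. Proofs of the claims

## A.1. Proof of Claim 1

The set $X=\{\alpha,\beta,\gamma,\eta\}$ is cyclic by (c). The hypotheses are invariant under exchanging $\alpha$ with $\beta$, under exchanging $\gamma$ with $\eta$, and under exchanging $(\alpha,\beta,\varepsilon)$ with $(\gamma,\eta,-\varepsilon)$.

Call a plane of $V$ *wild* if its roots form a system $I_2(m)$ with $5\le m<\infty$. As $W$ has no parabolic subgroup of type $H_3$, its finite irreducible parabolic subsystems of rank at least $3$ have type $A$, $B$, $D$, $E$ or $F$. These contain no wild plane, and neither do the systems $\widetilde B$, $\widetilde C$, $\widetilde F$. Therefore:

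> $(\ast)$ If a wild plane vanishes at a good point $p$, then every root of $\Phi_p$ lies in this plane or is orthogonal to it.

**Case 1: all roots of $X$ are nonnegative at some good point $p$.**

By symmetry, assume that $\varepsilon(p)\le0$. Applying Lemma 2 to $\{\alpha,\beta,-\varepsilon\}$ and then to $\{\varepsilon,\gamma,\eta\}$ shows that all five roots lie in $\Phi_p$.

If $\Phi_p$ is affine, it is the required subsystem. If it is finite, each of the two circuits spans a plane by Lemma 3. So the five roots lie in a single irreducible component $\Psi$ of $\Phi_p$. If $\Psi$ has rank at least $3$, it is the required subsystem. If it has rank $2$, then Lemma 3 and Carathéodory's theorem provide a cyclic subset of $X$ of size at most $3$. By (a) and (b), $\Psi$ then has type $B_2$, and is again as required.

In all cases, both circuits are tame by Lemma 4(1).

**Case 2: there is no such point.**

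The four roots are then distinct, since otherwise $X$ would be a flat circuit and Lemma 5 would put us in Case 1. We shall prove that they are linearly independent and that both circuits are tame.

*Construction of a simplex.* For each $x\in X$, we choose a good point $p_x$ with $x(p_x)<0$, as follows.

* If $X\smallsetminus\{x\}$ is acyclic, take $p_x$ in an open chamber on which these three roots are positive.
* Otherwise $X\smallsetminus\{x\}$ is flat. Take a good point $p_x$ where it vanishes. Then $x(p_x)<0$, as we are not in Case 1.

The matrix $A=(y(p_x))_{y,x\in X}$ has nonnegative off-diagonal entries. Choose $t$ such that $A+tI$ is nonnegative, and let $\varrho$ be the spectral radius of $A+tI$. By the Perron–Frobenius theorem, $A\lambda=(\varrho-t)\lambda$ for some nonzero $\lambda\ge0$.

Suppose that $\varrho\ge t$. Then all roots of $X$ are nonnegative at $p:=\sum\lambda_xp_x$. If all indices in the support of $\lambda$ were of the second kind, each such index $x$ would give $x(p)=\lambda_x\,x(p_x)<0$. So one of them is of the first kind, and $p\in U^\circ$. This puts us in Case 1.

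Hence $\varrho<t$, and the matrix $B:=-A^{-1}=\sum_{k\ge0}t^{-k-1}(A+tI)^k$ exists and is nonnegative. The points $q_x:=\sum_yB_{yx}\,p_y\in U$ satisfy
$$x(q_x)=-1\qquad\text{and}\qquad y(q_x)=0\ \text{ for all }y\in X\smallsetminus\{x\}.$$
In particular, $X$ is linearly independent. If $X\smallsetminus\{x\}$ is flat, then $q_x$ is a positive multiple of $p_x$. Otherwise $q_x\in U^\circ$, because $B_{xx}>0$. So all four points $q_x$ are good.

*No two roots of $X$ span a wild plane.* Suppose that $x,y$ do, and let $u,v$ be the other two. By $(\ast)$ at $q_u$ and at $q_v$, both $u$ and $v$ are orthogonal to $x$ and $y$. In particular $\{y,u,v\}$ is not flat. So $q_x\in U^\circ$, and $u,v$ cross. The Gram matrix of $X$ is then positive definite, contradicting Lemma 3.

*No root of $X$ spans a wild plane with $\varepsilon$.* By symmetry, suppose that $\alpha$ does. Lemma 2, applied to the two circuits, gives $\varepsilon(q_\eta)\ge0$ and $\varepsilon(q_\beta)\le0$. So $\varepsilon$ vanishes at some point $r\in[q_\eta,q_\beta]$, where $\alpha$ and $\gamma$ also vanish.

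The point $r$ is good. This is clear if $r$ is an endpoint. Otherwise, $\Phi_r$ consists of $\Phi_{q_\eta}\cap\Phi_{q_\beta}$ and of finitely many roots which take opposite signs at the two endpoints. This intersection is a parabolic subsystem of $\Phi_{q_\eta}$ which does not contain $\beta$. It is therefore proper, hence finite.

Since $\alpha$ and $\gamma$ do not span a wild plane, $(\ast)$ at $r$ shows that $\gamma$ is orthogonal to $\varepsilon$. Exchanging $\gamma$ and $\eta$, we find that $\eta$ is orthogonal to $\varepsilon$ as well. As $\gamma$ and $\eta$ cross, the circuit $\{\varepsilon,\gamma,\eta\}$ has a positive definite Gram matrix. This contradicts Lemma 3.

Any two roots in one of the two circuits thus cross and span a plane which is not wild. Hence both circuits are tame. ∎

## A.2. Proof of Claim 2

Set $a:=(\alpha,\gamma)$ and $b:=(\beta,\gamma)$. Then
$$a+cb=-d\qquad\text{with}\qquad a,b\in\{0,\pm1,\pm\sqrt2,\pm2\}.$$
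The table below lists all solutions, up to exchanging $\alpha$ and $\beta$ when $c=1$.

We use two ways to produce roots of $Z$.

* Let $\nu\in Z$ and $x\in\{\alpha,\beta\}$, with $k:=-(x,\nu)>0$. By (R1), both $\nu+kx$ and $x+k\nu$ lie in $Z$. Each arrow in the table is one such step.
* Let $b=-2$. The pair $\{\beta,\gamma\}$ is acyclic, so the subsystem is affine and $\beta+\gamma$ is a positive multiple of its null root. This vector is positive on every open chamber. So any root $\zeta=\alpha+t(\beta+\gamma)$ with $t>0$ satisfies $\alpha\sqsubseteq\zeta$, and lies in $Z$. We mark these roots by $\dagger$.

| $c$ | $d$ | $(a,b)$ | derivation of $\gamma+d\varepsilon$ | derivation of $\varepsilon+d\gamma$ |
|---|---|---|---|---|
| $1$ | $1$ | $(-1,0)$ | $\gamma\to\gamma+\alpha\to\gamma+\alpha+\beta$ | same root |
| $1$ | $1$ | $(1,-2)$ | $\alpha+(\beta+\gamma)\ \dagger$ | same root |
| $1$ | $\sqrt2$ | $(-\sqrt2,0)$ | $\gamma\to\gamma+\sqrt2\alpha\to\gamma+\sqrt2\alpha+\sqrt2\beta$ | $\gamma\to\alpha+\sqrt2\gamma\to\alpha+\beta+\sqrt2\gamma$ |
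| $\sqrt2$ | $1$ | $(-1,0)$ | $\gamma\to\gamma+\alpha\to\gamma+\alpha+\sqrt2\beta$ | same root |
| $\sqrt2$ | $1$ | $(1,-\sqrt2)$ | $\gamma\to\gamma+\sqrt2\beta\to\gamma+\alpha+\sqrt2\beta$ | same root |
| $\sqrt2$ | $\sqrt2$ | $(0,-1)$ | $\gamma\to\gamma+\beta\to\gamma+\sqrt2\alpha+\beta\to\gamma+\sqrt2\alpha+2\beta$ | $\gamma\to\gamma+\beta\to\alpha+\sqrt2\beta+\sqrt2\gamma$ |
| $\sqrt2$ | $\sqrt2$ | $(-\sqrt2,0)$ | $\gamma\to\gamma+\sqrt2\alpha\to\gamma+\sqrt2\alpha+2\beta$ | $\gamma\to\alpha+\sqrt2\gamma\to\alpha+\sqrt2\beta+\sqrt2\gamma$ |
| $\sqrt2$ | $\sqrt2$ | $(\sqrt2,-2)$ | $\gamma\to\gamma+2\beta\to\gamma+\sqrt2\alpha+2\beta$ | $\alpha+\sqrt2(\beta+\gamma)\ \dagger$ |

In every case, both roots belong to $Z$. ∎
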